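# Superintegrability of the generalized Kepler–Coulomb system from one Ermakov invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballesteros and Herranz proved that the Kepler–Coulomb potential with $N$ centrifugal terms is maximally superintegrable on the $N$-dimensional sphere, Euclidean space and hyperbolic space, with one integral quartic in the momenta. We give a short, self-contained proof. After a change of time, the scalar $q\cdot q'$ obeys the same equation as the coordinates $q_j$, with centrifugal constant zero. The quadratic and quartic integrals are then instances of one formula, Ermakov's invariant. Functional independence follows from one triangular matrix, for all real values of the parameters.

## 1. The theorem

Fix $N\ge2$ and real numbers $\kappa,K,b_1,\dots,b_N$. We use Beltrami coordinates $q$ on the space of curvature $\kappa$, with conjugate momenta $p$ and $\{q_j,p_k\}=\delta_{jk}$. Put

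$$
r=|q|,\qquad \lambda=1+\kappa r^2,\qquad D=q\cdot p,\qquad v=p+\kappa Dq,\qquad U=\sum_j\frac{b_j}{q_j^2}.
$$

The phase space is the set where $\lambda>0$ and all $q_j\neq0$. The Hamiltonian is

$$
H=\frac{\lambda T}{2}-\frac Kr,\qquad T=|p|^2+\kappa D^2+U.
$$

Define

$$
J_{jk}=q_jp_k-q_kp_j=q_jv_k-q_kv_j,\qquad
I_{jk}=J_{jk}^2+b_j\frac{q_k^2}{q_j^2}+b_k\frac{q_j^2}{q_k^2}.
$$

For $S\subseteq\{1,\dots,N\}$ let

$$
C_S=\sum_{j<k;\ j,k\in S}I_{jk}+\sum_{j\in S}b_j .
$$

The quadratic integrals are

$$
F_m=C_{\{1,\dots,m\}}\quad(2\le m\le N),\qquad G_m=C_{\{m,\dots,N\}}\quad(1\le m\le N-1).
$$

There are $2N-3$ of them, since $F_N=G_1$. The quartic integrals are

$$
L_i=A_i^2+b_i\frac{(q\cdot v)^2}{q_i^2},\qquad
A_i=\sum_l v_lJ_{li}+\frac{Kq_i}{r}-Uq_i\qquad(1\le i\le N).
$$

In the notation of [1], $H=\mathcal H^{\rm g}$, $F_m=C^{(m)}_{\rm g}$, $G_m=C^{\rm g}_{(N-m+1)}$ and $L_i=\mathcal L^{\rm g}_i$. Functions are *functionally independent* if their differentials are linearly independent on a dense open set.

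**Theorem** (Ballesteros–Herranz [1]). *For all real $\kappa,K,b_1,\dots,b_N$:*

*(i) All $F_m$, $G_m$ and $L_i$ Poisson-commute with $H$.*

*(ii) Each of the families $(H,F_2,\dots,F_N)$ and $(H,G_1,\dots,G_{N-1})$ consists of $N$ functionally independent functions in involution.*

*(iii) For each fixed $i$, the $2N-1$ functions $H,F_2,\dots,F_N,G_2,\dots,G_{N-1},L_i$ are functionally independent.*

*The same holds for the expressions in Poincaré coordinates given in Section 4.*

The statement in [1] assumes that all $b_j\ne0$. We do not need this.

## 2. Previous proofs, and what is new

Verrier and Evans [2] discovered the quartic integral for $N=3$, $\kappa=0$. The main approaches since then are these.

* **Direct computation and coalgebras.** Ballesteros and Herranz [1] obtain the quadratic integrals from $\mathfrak{sl}(2,\mathbb R)$ coalgebra symmetry [3, 4]. They leave $\{H,L_i\}=0$ to "direct but cumbersome computations", which are not printed. They deduce independence by perturbing the case $b=0$, quoted from [4]. That step applies directly to small $b$, and needs a further argument to reach every $b$.
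* **Reduction.** Rodríguez, Tempesta and Winternitz [5] obtain the flat system for $N=3$ by a torus reduction of the Kepler problem in $\mathbb R^6$, and note that the method extends to higher dimensions. It takes the Laplace–Runge–Lenz vector as input, and the $b_j$ arise as squares of momenta. Post and Riglioni [6] apply such a reduction to curved quantum systems.
* **Separation of variables.** Kalnins and Miller [7] treat $N=3$, $\kappa=0$ within a larger family of separable systems.
* **Complex factorization.** Cariñena, Rañada and Santander [8] treat $N=3$, including $S^3$ and $H^3$. They write the quartic integrals as squared moduli of complex functions built from Runge–Lenz-type expressions. This approach is the closest to ours.

To our knowledge, two things in the present proof are new.

1. **The quartic integral $L_i$ is identified as "$I_{0i}$"**, for an extra coordinate $q_0=q\cdot v$ with $b_0=0$. Its conservation then follows from the equations of motion by a one-line differentiation. The argument also produces the formula for $L_i$, which need not be known beforehand.
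2. **All independence statements come from one triangular matrix of Poisson brackets**, evaluated at an explicit point. The argument is the same for every $N$, every $i$ and every value of the parameters.

The proof assumes nothing about the ordinary Kepler problem. It needs no coalgebra theory, reduction, angular coordinates or perturbation in $b$, and every computation is written out.

The ingredients are classical, and we prove what we use. The change of time is Appell's [9]; see also [10]. The invariant is due to Ermakov, Lewis, and Ray and Reid [11]. For $b=0$ and $\kappa=0$, the description of the Laplace vector as a Wronskian of $q$ with $q\cdot\dot q$ goes back to Laplace; see [12]. The argument for involution is an elementary form of the Casimir argument of [3].

## 3. Proof in Beltrami coordinates

**Lemma** (Ermakov's invariant). *Suppose that*

$$
x''=-\Omega x+\frac{a}{x^3},\qquad y''=-\Omega y+\frac{b}{y^3},
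$$

*where $a,b$ are constants and $\Omega$ is any function of time. Put $W=xy'-yx'$. Then*

$$
W^2+a\,\frac{y^2}{x^2}+b\,\frac{x^2}{y^2}
$$

*is constant. If $a=0$, the terms containing $a$ are omitted and $x$ may vanish.*

*Proof.* We have $W'=bx/y^3-ay/x^3$. The derivatives of the three summands are $2WW'$, $2aWy/x^3$ and $-2bWx/y^3$, and these add up to zero. ∎

### Step 1. Conservation

Write $\dot f=\{f,H\}$. Hamilton's equations are

$$
\dot q=\lambda v,\qquad
\dot p_j=-\kappa Tq_j-\lambda\kappa Dp_j+\lambda\frac{b_j}{q_j^3}-\frac{Kq_j}{r^3}.
$$

Since $v\cdot p+U=T$ and $\lambda-\kappa r^2=1$, they give

$$
\dot D=\lambda\,v\cdot p+q\cdot\dot p=T-\lambda\kappa D^2-\frac Kr. \tag{1}
$$

Now consider $\dot v_j=\dot p_j+\kappa\dot Dq_j+\lambda\kappa Dv_j$. The terms containing $T$ cancel. The terms containing $D$ sum to $\lambda\kappa D(v_j-p_j-\kappa Dq_j)=0$. What remains is

$$
\dot v_j=\lambda\Big(\frac{b_j}{q_j^3}-\frac{Kq_j}{r^3}\Big).
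$$

Change the time by setting $f'=\dot f/\lambda$. Then $q'=v$, and the curvature disappears:

$$
q_j''=-\frac{K}{r^3}\,q_j+\frac{b_j}{q_j^3}. \tag{2}
$$

This is Newton's equation for the potential $U/2-K/r$, so $E=\frac12(|v|^2+U)-K/r$ is constant.

Let $q_0=q\cdot v=rr'$. By (2),

$$
q_0'=|v|^2+U-\frac Kr=2E+\frac Kr,\qquad\text{hence}\qquad q_0''=-\frac{K}{r^3}\,q_0. \tag{3}
$$

**Thus (2) also holds for $j=0$, with $b_0=0$.** The Lemma, with $\Omega=K/r^3$, therefore applies to any two of $q_0,q_1,\dots,q_N$.

For the pair $(q_j,q_k)$ with $j,k\ge1$, we have $W=J_{jk}$, and the invariant is $I_{jk}$.

For the pair $(q_0,q_i)$, the identity $\sum_l v_lJ_{li}=q_0v_i-|v|^2q_i$ and (3) give

$$
W=q_0v_i-q_0'q_i=A_i, \tag{4}
$$

and the invariant is $L_i$.

So every $I_{jk}$ and every $L_i$ commutes with $H$. This proves (i).

### Step 2. Involution

Lagrange's identity gives $C_S=R_SQ_S-D_S^2$, where

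$$
R_S=\sum_{j\in S}q_j^2,\qquad D_S=\sum_{j\in S}q_jp_j,\qquad Q_S=\sum_{j\in S}\Big(p_j^2+\frac{b_j}{q_j^2}\Big).
$$

Let $j,k\in S$. On the variables indexed by $S$, the flows of $R_S/2$ and $D_S$ are

$$
(q,p)\mapsto(q,\,p-tq)\qquad\text{and}\qquad(q,p)\mapsto(e^tq,\,e^{-t}p).
$$

Both preserve $J_{jk}$ and $q_j/q_k$, and hence $I_{jk}$. Along the flow of $Q_S/2$ we have $dq_j/dt=p_j$ and $d^2q_j/dt^2=b_j/q_j^3$. This flow also preserves $I_{jk}$, by the Lemma with $\Omega=0$. Consequently,

$$
C_{S'}\ \text{ commutes with }\ R_S,\ D_S,\ Q_S\ \text{ and }\ C_S\quad\text{whenever } S'\subseteq S. \tag{5}
$$

The index sets of the $F_m$ are nested, and so are those of the $G_m$. Together with (i), this proves the involution claims in (ii). Taking $S=\{1,\dots,N\}$ in (5) also shows that all $F_m$ and $G_m$ commute with $r^2$ and $D$.

### Step 3. Independence

Fix any admissible $q$. Choose $u_1<\dots<u_{N-1}<0$, and define $u_N>0$ by $\sum_ju_jq_j^2=0$. For $s>0$ consider the point with momenta $p_j=su_jq_j$. At this point

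$$
D=q_0=0,\qquad v=p,\qquad p_i\ne0,\qquad \frac{J_{jk}}{q_jq_k}=s(u_k-u_j)>0\quad(j<k). \tag{6}
$$

Let $\tau=|p|^2+U-K/r$, which is the value of $q_0'$ there.

Pair the $2N-1$ integrals with test functions in the following order. The third line is empty if $N=2$.

| test function $g$ | integral $f$ | $\{g,f\}$ at the point |
|---|---|---|
| $r^2/2$ | $L_i$ | $-2\lambda r^2\tau\,q_ip_i$ |
| $D$ | $H$ | $\tau$ |
| $F_m$, for $m=2,\dots,N-1$ | $G_m$ | $-4\sum_{j<m<k}J_{jm}J_{mk}J_{jk}+O(s)$ |
| $q_m$, for $m=N,\dots,2$ | $F_m$ | $2\sum_{j<m}q_jJ_{jm}$ |

We verify the four lines in turn.

1. The operator $\{r^2/2,\cdot\}=q\cdot\partial_p$ sends $v$ to $\lambda q$. It therefore sends $q_0$ to $\lambda r^2$ and $q_0'$ to $2\lambda q_0$. Where $q_0=0$, it annihilates $b_iq_0^2/q_i^2$ and, by (4), sends $A_i$ to $\lambda r^2p_i$. Also $A_i=-\tau q_i$ there.
2. This is (1) with $D=0$.
3. The functions $F_m$ and $G_m$ share only the index $m$, so $\{F_m,G_m\}=\sum_{j<m<k}\{I_{jm},I_{mk}\}$. The part cubic in $p$ is as shown, because $\{J_{jm},J_{mk}\}=-J_{jk}$. The remainder is linear in $p$.
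4. This is $\partial F_m/\partial p_m$.

By (6), the products $J_{jm}J_{mk}J_{jk}$ are positive multiples of $s^3$, and each $q_jJ_{jm}$ with $j<m$ has the sign of $q_m$. Moreover $\tau\to\infty$ as $s\to\infty$. So for large $s$ all the brackets in the table are nonzero.

At the point, each test function has zero bracket with every *later* integral:

* $\{r^2/2,H\}=\lambda q_0=0$, and both $r^2$ and $D$ commute with all $F_n$ and $G_n$.
* $F_m$ commutes with all $F_n$ by (5). It commutes with $G_n$ for $n>m$, because they have no index in common.
* $q_m$ commutes with $F_n$ for $n<m$, because $F_n$ does not contain $p_m$.

The square matrix $(\{g,f\})$ is therefore triangular with nonzero diagonal at this point. Hence, for every $q$, its determinant is a nonzero polynomial in $p$. The determinant is continuous, so it is nonzero on a dense open subset of phase space.

A linear relation among the differentials $df$ would give the same relation among the columns of the matrix. So the differentials are independent on that subset. This proves (iii). The families in (ii) are subfamilies of the one in (iii), so (ii) follows as well. ∎

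## 4. Poincaré coordinates and the whole sphere

The theorem in [1] is also stated in Poincaré variables $(y,\eta)$, on the set where $1+\kappa|y|^2>0$ and all $y_j\ne0$. For $\kappa>0$ these cover both hemispheres, whereas Beltrami coordinates cover one. We include the translation for completeness.

In these variables, $C_S$ is given by the same formula as before. With

$$
P=\tfrac12(1-\kappa|y|^2)\,\eta+\kappa(y\cdot\eta)\,y,\qquad \hat U=\sum_j\frac{b_j}{y_j^2},
$$

the other functions are

$$
\hat H=\tfrac18(1+\kappa|y|^2)^2\big(|\eta|^2+\hat U\big)-K\,\frac{1-\kappa|y|^2}{2|y|},
$$

$$
\hat L_i=\Big(\sum_lP_l(y_l\eta_i-y_i\eta_l)+\frac{Ky_i}{|y|}-\tfrac12(1-\kappa|y|^2)\,\hat Uy_i\Big)^2+b_i\frac{(y\cdot P)^2}{y_i^2}.
$$

On the region $|\kappa||y|^2<1$, put $c=2/(1-\kappa|y|^2)>0$ and $q=cy$. This is a diffeomorphism onto the Beltrami domain. Since $dc=\kappa c^2\,y\cdot dy$, its canonical lift, defined by $\eta\cdot dy=p\cdot dq$, is

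$$
\eta=c\,(p+\kappa Dy).
$$

Using $\kappa|y|^2=1-2/c$ and $y\cdot p=D/c$, we find

$$
\lambda=(c-1)^2,\qquad (1+\kappa|y|^2)^2=\frac{4\lambda}{c^2},\qquad \hat U=c^2U,\qquad |\eta|^2=c^2\big(|p|^2+\kappa D^2\big),
$$

$$
y_j\eta_k-y_k\eta_j=J_{jk},\qquad y\cdot\eta=(c-1)D,\qquad P=\frac{\eta}{c}+\kappa(c-1)Dy=v.
$$

Thus $\hat H=H$, $\hat L_i=L_i$, and the two expressions for $C_S$ agree. For $\kappa\le0$ the region is the whole Poincaré domain, and we are done.

For $\kappa>0$, each connected component of the Poincaré phase space is an open orthant times $\mathbb R^N$, so it meets the region. All our functions are real analytic on each component. A Poisson bracket that vanishes on the region therefore vanishes on the whole component. A Jacobian minor that is nonzero at one point of a component is nonzero on a dense open subset of it. Hence (i)–(iii) hold on the whole Poincaré phase space, and the proof is complete. ∎

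**Remark.** If $b_i=0$, the formula for $W'$ in the Lemma shows that the quadratic function $A_i$ is itself conserved. Since then $dL_i=2A_i\,dA_i$, it can replace $L_i$ in (iii). This recovers the quasi-generalized systems of [1, 4]. When all $b_j$ vanish, it recovers the curved Laplace–Runge–Lenz vector.
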